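\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Arithmetic progressions from few sums along a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balog and Szemer\'edi that a large
set of numbers with few sums along a dense graph contains $k$-term
arithmetic progressions. One variance estimate and the pigeonhole principle
reduce the statement to Szemer\'edi's theorem.
\end{abstract}

\maketitle

\section{Introduction}
By Szemer\'edi's theorem \cite{SZ}, positive density in a long interval
forces long arithmetic progressions. Freiman's theorem \cite{FR} allows one
to replace density by the condition $|A+A|\leq K|A|$, and Balog and
Szemer\'edi \cite{BSZ} showed that it is enough to control a positive
proportion of the sums. This is Theorem~\ref{main} below. They first extract
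a large subset with a small sumset, and then apply the theorems of Freiman
and Szemer\'edi. Gowers \cite{GO} simplified the extraction, and Ruzsa's
modelling lemma, together with the Pl\"unnecke--Ruzsa inequality, can take
the place of Freiman's theorem \cite{RU}. The result is the simplest earlier
proof known to us. (Fox and Pohoata \cite[Section 2]{FP} write it out for
sets with many 3-term progressions.) Solymosi \cite{SO} found a different
proof, based on the hypergraph removal lemma. Our aim is to dispense with all
of these tools except Szemer\'edi's theorem itself.

For a graph $G$ whose vertex set is a finite set of numbers $A$, we write
$A+_GA$ for the set of sums $a+b$ over the edges $ab$ of $G$. Arithmetic
progressions always have nonzero difference.\footnote{The numbers may be real
or complex; the proof works in any torsion-free abelian group. Our graphs are
simple. Allowing loops, or counting edges as ordered pairs, affects only the
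constants.}

\begin{theorem}\label{main}
Let $c,K>0$ and let $k$ be a positive integer. Suppose that $G$ is a graph on
a set $A$ of $n$ numbers, with
\begin{equation}\label{hyp}
|E(G)|\geq cn^2 \qquad\text{and}\qquad |A+_GA|\leq Kn.
\end{equation}
If $n$ is large enough in terms of $c$, $K$ and $k$, then there is a $k$-term
arithmetic progression in $A$.
\end{theorem}

When $A$ is dense in an interval of integers and $G$ is complete, this is
Szemer\'edi's theorem, so every proof has to quote or reprove that result. We
quote it, and nothing else. The passage from \eqref{hyp} to positive density
on a progression is proved in full.

The method comes from Croot and Sisask \cite{CS}, who found almost-periods of
convolutions by pigeonholing random samples, and used them to find
progressions. Lemma~\ref{sample} is their sampling estimate. Their pigeonhole
step needs a small full sumset, which \eqref{hyp} does not provide. The new
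point is to sample each neighbourhood of the graph twice, once in $A$ and
once, after translation, in $A+_GA$. Then no subset with a small sumset has
to be found. Sorting vertices by means of a small sample is also familiar
from work on weak regularity \cite{FK}.

\section{Translates and samples}
Fix $A$ and $G$ satisfying \eqref{hyp}, and put $S=A+_GA$. Delete vertices of
degree less than $cn$, one at a time, for as long as there are any. Deleting
all $n$ vertices in this way would remove fewer than $cn^2$ edges, so a
nonempty graph $H$ of minimum degree at least $cn$ remains. It has at least
$cn$ vertices, and the neighbourhood $N_b$ in $H$ of each vertex $b$ satisfies
\begin{equation}\label{nbhd}
|N_b|\geq cn,\qquad N_b\subseteq A,\qquad N_b+b\subseteq S.
\end{equation}

To a nonempty finite set or list of numbers $X$ we attach the average $f_X$
of the corresponding translates of $A$, counted with multiplicity. We compare
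two such averages in the Euclidean norm:
\[
f_X=\frac1{|X|}\sum_{x\in X}1_{A+x},\qquad
d(X,Y)=\Bigl(\sum_y\bigl(f_X(y)-f_Y(y)\bigr)^2\Bigr)^{1/2}.
\]
The distance $d$ satisfies the triangle inequality, and
$d(X+z,Y+z)=d(X,Y)$ for every $z$. Let $m$ be a positive integer, to be
chosen later, and set $\eta=\sqrt{2n/m}$.

\begin{lemma}\label{sample}
For any nonempty finite set $X$, at least half of the lists $R\in X^m$
satisfy $d(X,R)\leq\eta$.
\end{lemma}

\begin{proof}
Choose $R$ uniformly at random. For each $y$, the value $f_R(y)$ is the
average of $m$ independent $0$--$1$ variables of mean $f_X(y)$, so its
variance is at most $f_X(y)/m$. Since $\sum_yf_X(y)=n$, the expectation of
$d(X,R)^2$ is at most $n/m$. Now apply Markov's inequality.
\end{proof}

The next lemma finds a neighbourhood that is close to many of its own
translates.

\begin{lemma}\label{period}
Let $\beta=c^{2m+1}/(4K^m)$. There is a vertex $b$ of $H$ such that
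$d(N_b,N_b+t)\leq4\eta$ for at least $\beta n$ numbers $t$.
\end{lemma}

\begin{proof}
Call a pair $(R,R')\in A^m\times S^m$ a \emph{label} of the vertex $b$ if
\[
d(N_b,R)\leq\eta\qquad\text{and}\qquad d(N_b+b,R')\leq\eta.
\]
By \eqref{nbhd} and Lemma~\ref{sample}, every vertex of $H$ has at least
$(cn)^{2m}/4$ labels. There are at least $cn$ vertices and at most
$K^mn^{2m}$ pairs, so some pair is a label of at least $\beta n$ vertices.
Fix one of these vertices, $b$. If $a$ is any of them and $t=b-a$, then
\begin{align*}
d(N_b,N_b+t)&\leq d(N_b,N_a)+d(N_a,N_b+t)\\
&=d(N_b,N_a)+d(N_a+a,N_b+b)\leq2\eta+2\eta,
\end{align*}
because $N_a$ and $N_b$ are within $\eta$ of the same $R$, while $N_a+a$ and
$N_b+b$ are within $\eta$ of the same $R'$.
\end{proof}

\section{One progression}
We now show that $A$ is dense on a long progression. The density does not
depend on the length.

\begin{theorem}\label{dense}
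Let $L$ be a positive integer. If \eqref{hyp} holds and $n$ is large enough
in terms of $c$, $K$ and $L$, then some $L$-term arithmetic progression
contains at least $cL/(2K)$ elements of $A$.
\end{theorem}

\begin{proof}
Take $m=\lceil128KL^2/c^2\rceil$ and suppose that $n>1/\beta$. By
Lemma~\ref{period}, there are a neighbourhood $X=N_b$ and a number $t\neq0$
with $d(X,X+t)\leq4\eta$. Translation invariance and the triangle inequality
give $d(X,X+jt)\leq4L\eta$ for $1\leq j\leq L$.

Every $x\in X$ is a vertex of $H$, so $|(A+x)\cap S|\geq cn$ by \eqref{nbhd}.
Hence $\sum_{s\in S}f_X(s)\geq cn$. By the Cauchy--Schwarz inequality and the
choice of $m$,
\[
\sum_{s\in S}f_{X+jt}(s)\geq cn-4L\eta\sqrt{Kn}\geq\frac{cn}2
\qquad(1\leq j\leq L).
\]
The left side is the average over $x\in X$ of $\sum_{s\in S}1_A(s-x-jt)$.
Write $P(y,t)=\{y-t,y-2t,\ldots,y-Lt\}$. Summing over $j$, we find an
$x\in X$ such that
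\begin{equation}\label{average}
\sum_{s\in S}|A\cap P(s-x,t)|\geq\frac{cnL}2.
\end{equation}
This sum has at most $Kn$ terms, so one of them is at least $cL/(2K)$.
\end{proof}

We use Szemer\'edi's theorem in the following form.

\begin{theorem}[\cite{SZ}]\label{sz}
Given $\delta>0$ and $k$, there is a positive integer $L=L(\delta,k)$ such
that every subset of $\{1,\ldots,L\}$ of size at least $\delta L$ contains a
$k$-term arithmetic progression.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{dense} with $L=L(c/(2K),k)$, and let $P(y,t)$ be the
progression obtained. By Theorem~\ref{sz}, the indices $j\in\{1,\ldots,L\}$
with $y-jt\in A$ include a $k$-term progression. Its image under
$j\mapsto y-jt$ is a $k$-term progression in $A$.
\end{proof}

\section{Many progressions}
The argument in \cite{SO} also counts the progressions. So does ours, with
the averaging idea of Varnavides \cite{VA}.

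\begin{theorem}\label{many}
Under the hypotheses of Theorem~\ref{main}, with $k\geq3$ and $n$ large
enough, the number of $k$-term arithmetic progressions in $A$ is at least
$\gamma n^2$, where $\gamma=\gamma(c,K,k)>0$.
\end{theorem}

\begin{proof}
Take $L=L(c/(4K),k)$, and choose $m$ as before. Lemma~\ref{period} supplies
at least $\beta n-1$ nonzero values of $t$, and for each of them
\eqref{average} holds with some $x$. The terms of \eqref{average} smaller
than $cL/(4K)$ contribute at most $cnL/4$, and no term exceeds $L$. So at
least $cn/4$ terms are at least $cL/(4K)$. By Theorem~\ref{sz}, there are
therefore at least $(\beta n-1)cn/4$ pairs $(y,t)$ for which $A\cap P(y,t)$
contains a $k$-term progression. A given progression arises from at most
$L^2$ pairs, since the positions in $P(y,t)$ of two of its terms determine
$y$ and $t$. For $n\geq2/\beta$ we may thus take $\gamma=\beta c/(8L^2)$.
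\end{proof}

Erd\H os conjectured, and Balog and Szemer\'edi proved, that a large set of
$n$ numbers with $cn^2$ three-term progressions contains a $k$-term
progression. To recover this, join the two ends of each three-term
progression by an edge. Then $A+_GA\subseteq\{2a:a\in A\}$, so
Theorems~\ref{main} and~\ref{many} apply with $K=1$.

\section{The complete graph}
If the whole of $A+A$ is small, we can take $S=A+A$ and use $A$ in place of
every neighbourhood. The first half of a label is then superfluous, and
Lemma~\ref{period} becomes the almost-periodicity lemma of \cite{CS}, applied
to $1_A*1_A$.

For a general graph, $A$ need not be close to any nontrivial translate of
itself. For example, let $I=\{1,\ldots,n/2\}$, and let $G$ consist of two
cliques, on $I$ and on $\sqrt2I$. The function $f_A$ has norm of order
$\sqrt n$ on each of $\mathbb Z$ and $\sqrt2\,\mathbb Z$, and bounded norm on
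every other coset of either group. No $t\neq0$ lies in both groups, so
$d(A,A+t)$ has order $\sqrt n$ for all such $t$. This is why we work with
neighbourhoods.

The short proof has a quantitative cost. For fixed $c$ and $K$, it gives
Theorem~\ref{dense} with $L$ of order $\sqrt{\log n}$. The route through
Freiman's theorem gives positive density on a progression whose length is a
power of $n$; see the proof of \cite[Corollary 1.3]{BG}.

\end{document}
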